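\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbL}{\mathbb L}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{\scshape Regularity of threshold growth with convex neighbourhoods in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
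In threshold growth, a site of $\bbZ^d$ becomes infected once its neighbourhood contains $r$ infections. The model is omnivorous if every finite seed which grows forever fills the lattice. It is locally regular if, whatever the order of the updates, every infection far from the initial set lies close to a bounded infected set which fills the lattice. Gravner and Griffeath asked whether regularity of this kind is automatic for nice neighbourhoods. For planar boxes, the two properties were proved in 1999 by Bohman and by Bohman and Gravner, respectively.

We prove local regularity in every dimension and at every supercritical threshold for large boxes and large smooth symmetric convex neighbourhoods. For large neighbourhoods of any other symmetric convex shape, we prove it for all but a vanishing proportion of the thresholds. The proof combines a double-counting argument of Hartarsky and Lichev with a new isoperimetric inequality for sets which do not fill the lattice. We also show that every convex neighbourhood with the symmetries of $\bbZ^d$, and hence every $\ell^p$ ball, is omnivorous for all dimensions, radii and thresholds. Examples show that the restrictions on size, threshold and symmetry cannot simply be dropped.
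\end{abstract}

\section{Introduction}
\subsection{Background}

Threshold growth is a cellular automaton modelling the spread of a crystal or of an excitation. It is the same process as threshold bootstrap percolation, though the name is mostly used in the \emph{supercritical} regime, where a finite set can infect the whole lattice. Gravner and Griffeath developed its theory in the 1990s, including asymptotic shapes and first passage times from sparse random seeds \cite{GG96,GG98}.

Much of this theory requires a combinatorial hypothesis which rules out growth confined to a thin tentacle, a sheet or a sublattice. The nucleation analysis of \cite{GG96} assumes \emph{voracity}: all the smallest seeds which grow forever must fill the lattice. The shape theorems for random perturbations in \cite{BG99,GG06} use the stronger property of \emph{local regularity}. Such hypotheses can fail, for instance for cross-shaped neighbourhoods, whose nucleation is quite different \cite{BGSW}. For a given small neighbourhood they can often be checked by hand.

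Treating an infinite family of neighbourhoods is another matter. Bohman \cite{Bohman99} proved that, when the neighbourhood is a box in $\bbZ^2$, every finite seed which grows forever fills the plane. Bohman and Gravner \cite{BG99} established local regularity for the same family. Gravner and Griffeath \cite{GG99} then called for a general theory showing that voracity is automatic for `nice' neighbourhoods, noting that Bohman's theorem was the only result available. Duminil-Copin and Hartarsky \cite[Proposition~1.2]{DH24} answered the counterpart of this question for stable directions of \emph{critical} planar models. In the supercritical regime, we know of no extension of \cite{Bohman99,BG99} to discs, to diamonds or to boxes in dimension $d\ge3$.

This paper provides these extensions. Our starting point is the work of Hartarsky and Lichev \cite{HL25} on hitting times for large planar neighbourhoods at their first critical threshold. They showed that infection cannot cross a region free of initial infections without leaving a solid infected set behind. Their first step is to count in two ways the pairs of sites in which one helps to infect the other. We turn this count into a tool for supercritical thresholds in any dimension.

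\subsection{Models}

Fix a dimension $d\ge2$, a finite \emph{neighbourhood} $\cK=-\cK\subset\bbZ^d$ containing $0$ and an integer \emph{threshold} $r\ge1$. For $X\subset\bbZ^d$ and $x\in\bbZ^d$, write
\[f_X(x)=|X\cap(x+\cK)|.\]
Given $A=A_0\subset\bbZ^d$, set
\[A_{t+1}=A_t\cup\{x\in\bbZ^d:f_{A_t}(x)\ge r\},\qquad [A]=\bigcup_{t\ge0}A_t.\]
We say that $A$ is \emph{closed} if $[A]=A$, and that $A$ \emph{fills space} if $[A]=\bbZ^d$. A closed set other than $\bbZ^d$ is \emph{proper}. The model $(\cK,r)$ is \emph{supercritical} if
\begin{equation}\label{eq:super}
|\{w\in\cK:\ip wn<0\}|\ge r\qquad\text{for every unit vector }n\in\bbR^d.
\end{equation}
We write $\|\cdot\|$ for the Euclidean norm and $B(x,L)$ for its closed balls.

A \emph{growth sequence} is a sequence $X_0\subset X_1\subset\cdots\subset\bbZ^d$ with $f_{X_t}(x)\ge r$ for all $t$ and all $x\in X_{t+1}\setminus X_t$. Thus, infections obey the threshold rule but may be delayed arbitrarily.

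\begin{definition}
The model is \emph{omnivorous} if every finite $A$ with $[A]$ infinite fills space. It is \emph{locally regular with radius $L$} if, for every growth sequence, every $t$ and every $x\in X_t$ with $\dist(x,X_0)>L$, the set $X_t\cap B(x,L)$ fills space.
\end{definition}

Locally regular models are omnivorous, and omnivorous ones are voracious. In \cite{GG06} the radius may depend on $X_0$. Our positive results give a uniform radius, and our counterexamples violate the weaker form as well.

By a \emph{body} we mean a compact convex set $K=-K\subset\bbR^d$ with non-empty interior, scaled so that $K\subset B(0,1)$. It defines the neighbourhoods $\cK_s=(sK)\cap\bbZ^d$ for $s>0$. A body is \emph{smooth} if it has a unique supporting hyperplane at each boundary point. It is a \emph{rational parallelotope} if $K=\sum_{i=1}^d[-a_i,a_i]g_i$ for some $a_i>0$ and linearly independent $g_i\in\bbZ^d$.

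\subsection{Results}

Our main theorem gives local regularity with an explicit radius.

\begin{theorem}\label{th:main}
For every $d\ge2$ and every body $K\subset\bbR^d$, there is $C_0>0$ with the following property. Let $s\ge C_0$, let $(\cK_s,r)$ be supercritical, and assume at least one of the following:
\begin{enumerate}
\item[(i)] $K$ is smooth;
\item[(ii)] $K$ is a rational parallelotope;
\item[(iii)] $r\ge C_0s^{d-1}$.
\end{enumerate}
Then $(\cK_s,r)$ is locally regular with radius $C_0s\lambda\log(2\lambda)$, where $\lambda=|\cK_s|/(|\cK_s|-2r)$. In particular, it is omnivorous.
\end{theorem}

Cases (i) and (ii) cover every supercritical threshold for large $\ell^p$ balls with $p\in(1,\infty]$ in all dimensions, and also for $p=1$ in the plane. There are $\Theta(s^d)$ supercritical thresholds, so case (iii) leaves out only a proportion $O(1/s)$ of them.

If the neighbourhood has the symmetries of the lattice, the weaker property holds with no further condition.

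\begin{theorem}\label{th:omni}
Let $d\ge2$ and let the body $K\subset\bbR^d$ be invariant under permutations and sign changes of the coordinates. Then $(\cK_s,r)$ is omnivorous for all $s>0$ and $r\ge1$.
\end{theorem}

Bohman's theorem is the case of the square, for which we thus obtain a short proof. Proposition~\ref{prop:examples} shows that Theorem~\ref{th:main} can fail for small $s$, that it can fail for arbitrarily large $s$ when none of (i)--(iii) holds, and that central symmetry alone does not suffice in Theorem~\ref{th:omni}.

\subsection{Extensions}

\paragraph{Random seeds and random growth.}
In the plane, Theorem~\ref{th:omni} verifies the voracity hypothesis of \cite{GG96} for all $\ell^p$ balls. Theorem~\ref{th:main} verifies the local regularity hypothesis of \cite[Theorems~1 and~2]{GG06} for all large $\ell^p$ balls.

\paragraph{A density criterion.}
Under the assumptions of Theorem~\ref{th:main}, Proposition~\ref{prop:main} below gives a static test for nucleation. A non-empty finite set fills space as soon as its sites have, on average, at least $2r$ other sites of the set in their neighbourhood.

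\paragraph{Small neighbourhoods.}
Our proof does not give an explicit value of $C_0$, and our counterexamples are neither planar nor boxes. We leave the following open.

\begin{question}
Is every supercritical model with a box neighbourhood locally regular when $d\ge3$? Is every supercritical model $(\cK_s,r)$ locally regular when $d=2$?
\end{question}

\section{Outline}

\subsection{Double counting}
Join distinct sites $x,y$ by an edge if $y-x\in\cK$. A site which is not initially infected has $r$ edges to sites infected before it, and different sites use different edges. Hence, if infection crosses a large ball free of initial infections, then in some concentric ball the infected set has almost $r$ edges per site. This count over nested regions is taken from \cite[Section~5.1]{HL25}. Related counts appear in the classical perimeter argument (see \cite[Section~4]{BPP06}) and in the energy estimates of \cite{Bohman99}.

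In \cite{HL25}, the threshold is so close to $|\cK|/2$ that the count yields a solid square, which is then enlarged by planar geometry. For a general $r$, the count yields only a set of average degree almost $2r$, which may be very porous. We prove that any such set already fills space. Equivalently, finite subsets of a proper closed set $F$ have distinctly fewer than $r$ edges per site.

\subsection{Subsets of closed sets}

\subsubsection{Erosion}
The sites at depth at least $k$ in $F$ form an intersection of translates of $F$, which is again closed. So each site of $F$ has at most $r+O(s^{d-1})$ neighbours at its own depth or deeper. This bounds the number of edges per site by $r+O(s^{d-1})$, and the task is to find a gain exceeding the error term.

\subsubsection{Thresholds away from one half}
If $r\ll s^d$, then $F$ is thin, and the bound above counts short edges more than once. A positive proportion of the edges is short, so we gain a constant factor. If $r$ and $|\cK|-2r$ both have order $s^d$, then $F$ has depth $O(s)$, and the gain comes from the deepest layers.

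\subsubsection{Thresholds close to one half}
The main difficulty arises when $h=|\cK|-2r$ is $o(s^d)$. Closed sets may then contain solid balls of radius of order $R=s^{d+1}/h\gg s$. On the scale $R$, being closed resembles having anisotropic mean curvature at least $1$, and our goal is to show that the perimeter exceeds $1+c$ times the volume. In the continuum this follows from the Heintze--Karcher inequality \cite{HK78} (see \cite{DM19} for non-smooth sets). We borrow its mechanism, which is that curvature increases as a surface is pushed inwards.

The link between threshold dynamics and anisotropic curvature is classical \cite{IPS99}, but on a lattice an interface can also be pinned in rational directions \cite{MY16}. For the largest supercritical thresholds, this effect has the same order as the curvature. We obtain the sharp curvature bound in irrational directions by equidistribution. We then use supercriticality to show that rational directions occur only on a null set.

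\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We deduce the theorem from the edge estimate of Proposition~\ref{prop:main}.

\subsection{Preliminaries}

In Sections~\ref{sec:proof} and~\ref{sec:edges}, the body $K$ is fixed, $s$ is large and $(\cK,r)=(\cK_s,r)$ is supercritical. The letters $c,C$ denote positive constants which depend only on $d$ and $K$ and may change from line to line. Fix $\kappa>0$ with $B(0,\kappa)\subset K$, and set
\[N=|\cK|,\qquad h=N-2r,\qquad R=s^{d+1}/h,\qquad m=(2s+1)^{d-1}.\]
Then $cs^d\le N\le Cs^d$ and $\lambda=N/h$. By symmetry, \eqref{eq:super} says that
\begin{equation}\label{eq:h}
|\cK\cap n^\perp|\le h\qquad\text{for every unit vector }n.
\end{equation}
In particular, $h\ge cs^{d-1}$ and $m\le Ch$. At most $m$ lines parallel to a given coordinate axis meet $\cK$, each in a discrete interval. Therefore,
\begin{equation}\label{eq:lip}
|f_X(x)-f_X(y)|\le m\|x-y\|_1\qquad\text{for all }X\subset\bbZ^d\text{ and }x,y\in\bbZ^d.
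\end{equation}
For finite $S\subset\bbZ^d$, let $E(S)$ be the number of edges with both endpoints in $S$, and $\partial(S)$ the number with exactly one. Then
\begin{equation}\label{eq:handshake}
2E(S)+\partial(S)=(N-1)|S|.
\end{equation}

\begin{lemma}\label{lem:density}
A proper closed set $F$ has at most $Cr$ sites in any ball of radius $2s$.
\end{lemma}
\begin{proof}
Every translate of $\frac s4K$ contains at least $cs^d$ sites. If $r>cs^d$, the lemma is trivial, so assume otherwise. Call $a\in\bbR^d$ \emph{rich} if $|F\cap(a+\frac s2K)|\ge r$. Any two sites of $a+\frac s2K$ differ by an element of $\cK$. So, if $a$ is rich, all these sites belong to $F$. Each $b\in a+\frac s4K$ is then rich too, because $b+\frac s2K\supset a+\frac s4K$. By iteration, every point is rich and $F=\bbZ^d$, which is excluded. Hence no point is rich, and it remains to cover the ball by boundedly many translates of $\frac s2K$.
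\end{proof}

\subsection{The proof}

The next proposition is proved in Section~\ref{sec:edges}.

\begin{proposition}\label{prop:main}
There are $c_0\in(0,1)$ and $C_1>0$, depending only on $d$ and $K$, such that the following holds for all large $s$. Let $(\cK_s,r)$ be supercritical, and assume that $K$ is smooth, that $K$ is a rational parallelotope, or that $r\ge C_1s^{d-1}$. Then every finite subset $S$ of a proper closed set satisfies
\[E(S)\le(1-c_0/\lambda)\,r|S|.\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}, assuming Proposition~\ref{prop:main}]
Let $C_0\ge C_1$ be large, $L=C_0s\lambda\log(2\lambda)$ and $k=\lfloor L/s\rfloor$. Take a growth sequence and $x\in X_t$ with $\dist(x,X_0)>L$. Suppose that the closed set $F=[X_t\cap B(x,L)]$ is proper. For $1\le j\le k$, let $G_j=X_t\cap B(x,js)\subset F$.

Let $j<k$. Each $y\in G_j$ lies outside $X_0$, so it has $r$ neighbours infected strictly before it, and they belong to $G_{j+1}$. No edge arises in this way from both of its endpoints. Consequently,
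\[r|G_j|\le E(G_{j+1})\le(1-c_0/\lambda)\,r|G_{j+1}|.\]
Since $|G_1|\ge r$, we get $|G_k|\ge re^{c_0(k-1)/\lambda}$. Lemma~\ref{lem:density} gives $|G_k|\le Ck^dr$. Thus,
\[(2\lambda)^{c_0C_0/2}\le C\big(C_0\lambda\log(2\lambda)\big)^d.\]
If $C_0$ is large enough, this fails for every $\lambda\ge1$.
\end{proof}

\section{The reflection approach}\label{sec:reflection}

We now prove Theorem~\ref{th:omni}, independently of the rest of the paper. We use Alexandrov's moving planes \cite{Alexandrov62}, in the way that Jones \cite{Jones83} did for reaction--diffusion equations. Lattice versions were developed for sandpiles by Aleksanyan and Shahgholian \cite{AS19}. Let $e_1,\dots,e_d$ be the standard basis. The vectors $\pm e_i$ and $\pm e_i\pm e_j$ with $i\ne j$ are called \emph{roots}.

\begin{lemma}\label{lem:reflection}
Let $\cK=\cK_s$ be as in Theorem~\ref{th:omni}. Let $x\neq y$ be sites with $x-y$ parallel to a root, and let $V$ be the set of sites strictly closer to $x$ than to $y$. If $A\cap V=\varnothing$ and $x\in A_t$, then $y\in A_t$.
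\end{lemma}
\begin{proof}
Let $p\mapsto p^*$ be the reflection exchanging $x$ and $y$. Its linear part is a signed permutation, so it preserves $\bbZ^d$ and the edges. For $p,q\in V$, the vector $q-p$ lies on the segment between $q^*-p$ and $q-p^*$, and the linear part exchanges these two endpoints. By convexity, $\one_\cK(q-p)\ge\one_\cK(q^*-p)$.

We show by induction on $t$ that $p\in A_t\cap V$ implies $p^*\in A_t$. This is vacuous for $t=0$. If it holds for $t$, then every $p\in V$ satisfies
\[f_{A_t}(p^*)-f_{A_t}(p)=\sum_{q\in V}\big(\one_{A_t}(q^*)-\one_{A_t}(q)\big)\big(\one_\cK(q-p)-\one_\cK(q^*-p)\big)\ge0,\]
since sites on the mirror contribute equally to both counts. So it holds for $t+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:omni}]
Let $A\subset[-a,a]^d$ for an integer $a$, and let $[A]$ be infinite. Fix $p\in\bbZ^d$. Choose $t$ and $x\in A_t$ with $\|x\|_\infty>2\|p\|_1+(d+2)a$. By symmetry, we may assume that $x_1=\|x\|_\infty$. For a root $\alpha$, Lemma~\ref{lem:reflection} gives
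\begin{equation}\label{eq:move}
y\in A_t\ \text{ and }\ \ip y\alpha>a\|\alpha\|_1\quad\Longrightarrow\quad y-\alpha\in A_t,
\end{equation}
because the mirror is $\{\ip\cdot\alpha=\ip y\alpha-\|\alpha\|^2/2\}$ and $\|\alpha\|^2\le2$.

Start from $y=x$ and apply \eqref{eq:move} with the roots $\pm e_j$ until $|y_j|\le a$ for all $j\ge2$. Next, use the roots $e_1\pm e_j$ to move each $y_j$ with $j\ge2$ to $p_j$. This takes at most $\|p\|_1+(d-1)a$ steps. Throughout, $y_1>\|p\|_1+3a$ and $|y_j|\le\|p\|_1+a$, so \eqref{eq:move} applies at each step. We reach $y=(y_1,p_2,\dots,p_d)\in A_t$ with $y_1>p_1$ and $(y_1+p_1)/2>a$. Lemma~\ref{lem:reflection} applied to $y$ and $p$ yields $p\in A_t$.
\end{proof}

This argument needs synchronous updates and a seed lying on one side of each mirror. It therefore says nothing about local regularity, which can indeed fail in the setting of Theorem~\ref{th:omni}.

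\begin{proposition}\label{prop:examples}
The following models are supercritical. The first two are not locally regular, and the third is not omnivorous.
\begin{enumerate}
\item[(a)] $d=3$, $\cK=\{w\in\bbZ^3:\|w\|_1\le2\}=\{w\in\bbZ^3:\|w\|_{3/2}\le2\}$ and $r=6$.
\item[(b)] $d\ge5$, $\cK=\{w\in\bbZ^d:\|w\|_1\le s\}$ for any integer $s\ge5$, and $r=5$.
\item[(c)] $d=3$, $\cK=\{0,\pm e_1,\pm e_2,\pm(e_1-e_2),\pm e_3,\pm2e_3\}$ and $r=2$. This $\cK$ is the set of sites of its convex hull.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that a subgroup $\bbL\ne\bbZ^d$ is closed and $|\cK\cap\bbL|\ge2r+1$. Take $n$ orthogonal to no non-zero element of $\cK$, and let $X_0=\{x\in\bbL:\ip xn<0\}$. Each step advances this half-space of $\bbL$ by at least a fixed amount, so $[X_0]=\bbL$. Thus, sites arbitrarily far from $X_0$ become infected, but no infected set fills space. For (a) and (b), it suffices to check \eqref{eq:super} and to find such an $\bbL$.

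(a) By symmetry, let $n_1>0$ and $n_2,n_3\ge0$. Then $\ip wn>0$ for $w=e_1,2e_1,e_1+e_2,e_1+e_3$, and for at least one of $e_j$ and $e_1-e_j$ for each $j\in\{2,3\}$. This gives \eqref{eq:super}. For $\bbL=\bbZ^2\times\{0\}$, we have $|\cK\cap\bbL|=13$ and $f_\bbL\le5$ outside $\bbL$.

(b) The sites on the axes give \eqref{eq:super}. Take $\bbL=s\bbZ^d$, so that $|\cK\cap\bbL|=2d+1\ge11$. By symmetry and scaling, it remains to show that, for $z\in[0,1/2]^d\setminus\{0\}$, at most four $y\in\bbZ^d$ satisfy $\|y-z\|_1\le1$. Such a $y$ lies in $\{0,1\}^d$, and $y_i=1$ forces $2z_i\ge\|z\|_1$. The last inequality holds for at most two indices $i$.

(c) If $n_3\ne0$, the vertical axis gives \eqref{eq:super}. Otherwise, the horizontal hexagon does. The closure of $\{0,e_3\}$ is $\bbZ e_3$.
\end{proof}

\section{Counting edges in closed sets}\label{sec:edges}

This section proves Proposition~\ref{prop:main}. Throughout, $F$ is a proper closed set and $S\subset F$ is finite and non-empty.

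\subsection{Depth and erosion}

Define
\[\rho(x)=\dist(x,\bbZ^d\setminus F)\quad(x\in\bbR^d),\qquad \ell(x)=\min_{z\in\bbZ^d\setminus F}\|x-z\|_1\quad(x\in\bbZ^d),\]
so that $\ell\le\sqrt d\rho$ on $\bbZ^d$. For integers $k\ge1$, let $F_k=\{x\in\bbZ^d:\ell(x)\ge k\}$ and $S_k=S\cap F_k$. Our first lemma extends \eqref{eq:h} from hyperplanes to thin slabs. Set $\beta=1/(2^d(d+1)!)$.

\begin{lemma}\label{lem:slab}
For every unit vector $n$, we have $|\{w\in\cK:|\ip wn|\le\beta s^2/R\}|\le h$. Moreover, $\rho\le R/(2\beta)$ on $\bbR^d$.
\end{lemma}
\begin{proof}
Let $D\ni0$ be the set in question. If $D$ lies in a hyperplane, use \eqref{eq:h}. Otherwise, let $v$ be the volume of its convex hull. Blichfeldt's inequality \cite{Blichfeldt21} states that a $d$-dimensional lattice polytope of volume $v$ contains at most $d!\,v+d$ lattice points. As $d!\,v\ge1$,
\[|D|\le(d+1)!\,v\le(d+1)!\,(2s)^{d-1}\cdot2\beta s^2/R=h.\]

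Now suppose that $t=\rho(x)>R/(2\beta)$, and write a nearest site outside $F$ as $z=x+tn$. If $w\in\cK$ and $\ip wn<-\beta s^2/R$, then $\|z+w-x\|^2\le t^2+2t\ip wn+s^2<t^2$, so $z+w\in F$. Hence $f_F(z)\ge(N-h)/2=r$, which is impossible as $F$ is closed.
\end{proof}

\begin{lemma}\label{lem:erosion}
For all $k\ge1$ and $x\in F_k$,
\begin{align}
f_{F_k}(x)&\le r+m(\ell(x)-k+1),\label{eq:deg}\\
E(S)&\le E(S_k)+(r+m)|S\setminus S_k|,\label{eq:peel}\\
\partial(S_k)&\le\partial(S)+2m|S\setminus S_k|.\label{eq:peel:boundary}
\end{align}
\end{lemma}
\begin{proof}
The set $F_k$ is the intersection of the closed sets $F-v$ over $v\in\bbZ^d$ with $\|v\|_1<k$, so it is closed. Some site outside $F_k$ is at $\ell^1$-distance $\ell(x)-k+1$ from $x$, and \eqref{eq:lip} gives \eqref{eq:deg}. For \eqref{eq:peel}, assign each edge of $S$ not contained in $S_k$ to an endpoint with the least value of $\ell$. By \eqref{eq:deg} with $k=\ell(x)$, a site $x$ receives at most $r+m$ edges. Finally, \eqref{eq:peel:boundary} follows from \eqref{eq:handshake}, \eqref{eq:peel} and $N-1\ge2r$.
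\end{proof}

\subsection{Thresholds away from one half}

Define
\[P(S)=\sum_{x\in S}f_S(x)=2E(S)+|S|,\qquad P_0(S)=|\{(x,y)\in S^2:\|x-y\|\le\kappa s/2\}|.\]
Tile $\bbR^d$ by cubes of diameter $\kappa s/2$, and let $n_i$ be the number of sites of $S$ in the $i$-th cube. Then $P_0(S)\ge\sum_in_i^2$. Each cube is within distance $s$ of boundedly many others and $2n_in_j\le n_i^2+n_j^2$, so $P(S)\le C\sum_in_i^2$. Thus, for some constant $c_1>0$,
\begin{equation}\label{eq:short}
P_0(S)\ge c_1P(S).
\end{equation}

\begin{lemma}[Low thresholds]\label{lem:low}
There are $\eps_1,C_1>0$ such that $E(S)\le(1-c)r|S|$ whenever $C_1s^{d-1}\le r\le\eps_1s^d$.
\end{lemma}
\begin{proof}
Fix $x\in S$ and let $k=\ell(x)$. The $\ell^1$ ball of radius $k-1$ around $x$ lies in $F$. By Lemma~\ref{lem:density}, $k-1\le C\eps_1^{1/d}s$ if $\eps_1$ is small. Choose $v\in\bbZ^d$ with $\|v\|_1=k-1$ and $\ell(x+v)=1$. Then $S_k+v\subset F$ and $f_F(x+v)\le r+m$.

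Let $\chi(w)=\max(0,1-\|w\|/(\kappa s))$, so that $\chi\le\one_\cK$ on $\bbZ^d$. We have
\begin{align*}
f_F(x+v)-f_{S_k}(x)&=\sum_{y\in F\setminus(S_k+v)}\one_\cK(y-x-v)\ge\sum_{y\in F}\chi(y-x-v)-\sum_{y\in S_k}\chi(y-x)\\
&\ge\sum_{y\in S\setminus S_k}\chi(y-x)-\frac{\|v\|}{\kappa s}f_S(x).
\end{align*}
The last step uses $S\subset F$ and $\chi(w-v)\ge\chi(w)-\one_\cK(w)\|v\|/(\kappa s)$. In other words,
\[\sum_{y\in S:\,\ell(y)\ge\ell(x)}\one_\cK(y-x)+\sum_{y\in S:\,\ell(y)<\ell(x)}\chi(y-x)\le r+m+C\eps_1^{1/d}f_S(x).\]
Sum over $x\in S$. The terms indexed by $(x,y)$ and $(y,x)$ have average at least $\frac12(\one_\cK+\chi)(y-x)$. Therefore,
\[\tfrac12P(S)+\tfrac14P_0(S)\le(r+m)|S|+C\eps_1^{1/d}P(S).\]
Choose $\eps_1$ with $C\eps_1^{1/d}\le c_1/8$. By \eqref{eq:short}, $(1+c_1/4)E(S)\le(r+m)|S|$. It remains to choose $C_1$ so that $m\le c_1r/8$.
\end{proof}

The shape of $K$ matters only in the next lemma.

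\begin{lemma}[Very low thresholds]\label{lem:verylow}
If $K$ is smooth or a rational parallelotope and $r\le C_1s^{d-1}$, then $E(S)\le(1-c)r|S|$.
\end{lemma}
\begin{proof}
Asymptotic notation refers to $s\to\infty$ and is uniform in $r$, $F$ and $S$.

\medskip\noindent\textbf{Case 1.} Suppose that $K$ is smooth. For $\omega\in K$, consider the proportion of $B(\omega,\delta)$ which lies in $K$. It is continuous in $\omega$. As $\delta\downarrow0$, it is non-decreasing by convexity, and its limit is at least $1/2$ by smoothness. By compactness, we may fix $\delta\le\kappa/2$ for which it exceeds $1/2-c_1/8$ on all of $K$.

Let $v$ be uniform in $B(0,\delta s)\cap\bbZ^d$. For large $s$, the probability that $w-v\in\cK$ is at least $1/2-c_1/4$ for all $w\in\cK$, and it is $1$ if $\|w\|\le\kappa s/2$. By \eqref{eq:short},
\[\sum_{x\in S}\mathbb E f_S(x+v)\ge(1/2-c_1/4)P(S)+P_0(S)/2\ge(1+c_1/2)E(S).\]
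By Lemma~\ref{lem:density}, $f_S\le Cr$ everywhere and $\mathbb P(x+v\in F)=O(r/s^d)=o(1)$. Since $f_S<r$ outside $F$, the left-hand side is at most $(1+o(1))r|S|$, as required.

\medskip\noindent\textbf{Case 2.} Suppose that $K=\sum_i[-a_i,a_i]g_i$. Call $x\in F$ \emph{free} if $x+v,x-v\notin F$ for some $v=kg_i$ with integer $1\le k\le a_is/2$. For such a $v$ and any $w\in\cK$, at least one of $w\pm v$ lies in $\cK$, and both do if $\|w\|\le\kappa s/2$. Let $S'$ be the set of free sites of $S$. Summing $f_{S'}(x+v)+f_{S'}(x-v)<2r$ over $x\in S'$, with $v$ depending on $x$, gives
\[2r|S'|\ge P(S')+P_0(S')\ge2(1+c_1)E(S').\]

Let $Y$ be the set of non-free sites of $F$ in a ball of radius $s$. A line of direction $g_i$ meeting $Y$ contains at least $cs$ sites of $F$ in the concentric ball of radius $2s$. By Lemma~\ref{lem:density}, there are at most $Cr/s$ such lines. The Loomis--Whitney inequality \cite{LW49} bounds $|Y|^{d-1}$ by the product of the sizes of the projections of $Y$ along $g_1,\dots,g_d$. Hence $|Y|\le(Cr/s)^{d/(d-1)}=o(r)$. Every site of $S$ thus has $o(r)$ neighbours in $S\setminus S'$, so $E(S)\le E(S')+o(r)|S|$.
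\end{proof}

\begin{lemma}[Intermediate thresholds]\label{lem:middle}
For every $\eps>0$, there is $c_\eps>0$ such that, for $s$ large depending on $\eps$, we have $E(S)\le(1-c_\eps)r|S|$ whenever $\min(r,h)\ge\eps s^d$.
\end{lemma}
\begin{proof}
Let $q=\lfloor r/(4m)\rfloor\ge c\eps s$ and $\gamma=r/(4N)\ge c\eps$. Lemma~\ref{lem:slab} gives $\ell\le Cs/\eps$, so $S_{1+Jq}=\varnothing$ for some integer $J=J(\eps)$. Take the least $j\ge0$ with $|S_{1+(j+1)q}|\le\gamma|S_{1+jq}|$, and set $k=1+jq$. Then $|S_k|\ge\gamma^J|S|$. Applying \eqref{eq:deg} to the sites of $S_k\setminus S_{k+q}$, we get
\[2E(S_k)\le(r+mq)|S_k|+N|S_{k+q}|\le\tfrac32r|S_k|.\]
By \eqref{eq:peel}, $E(S)\le(r+m-\gamma^Jr/4)|S|$. This suffices, since $m/r\le C/(\eps s)$.
\end{proof}

\subsection{Curvature of closed sets}\label{subsec:curvature}

Consider a sequence of triples $(s,r,F)$, with $(\cK_s,r)$ supercritical and $F$ a proper closed set, such that
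\begin{equation}\label{eq:sequence}
s/R=h/s^d\to0.
\end{equation}
In particular, $s\to\infty$. We suppress the index of the sequence. The functions $x\mapsto\rho(Rx)/R$ are $1$-Lipschitz, and Lemma~\ref{lem:slab} bounds them by $1/(2\beta)$. After passing to a subsequence, they converge locally uniformly to a function $u$. Taking limits of nearest points shows that $u=\dist(\cdot,Z)$, where $Z=\{u=0\}$. Our aim in this subsection is a differential inequality for $u$.

A unit vector is \emph{rational} if it is parallel to a non-zero integer vector, and \emph{irrational} otherwise. For a unit vector $n$ and a symmetric matrix $Q$, set
\[H(n,Q)=\int_{K\cap n^\perp}\ip{Q\omega}\omega\,\mathrm d\omega,\qquad \Gamma=\frac1\beta+\sup_{\|n\|=1}H(n,I).\]
Note that $\Gamma\ge1$ and $u<\Gamma$. We need the following lattice point count, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:count}
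Fix a symmetric matrix $Q$ and an irrational unit vector $n$. Assume \eqref{eq:sequence}, and let $\hat n\in\bbR^d$ converge to $n$. Then
\[\frac1h\left|\left\{w\in\cK:|\ip{\hat n}w|\le\frac{\ip{Qw}w}{2R}\right\}\right|\longrightarrow\int_{K\cap n^\perp}\max(0,\ip{Q\omega}\omega)\,\mathrm d\omega.\]
The same holds with a strict inequality on the left.
\end{lemma}

\begin{lemma}[Test surfaces]\label{lem:test}
Let $\varphi$ be a polynomial of degree at most $2$ with Hessian $Q$. Suppose that $\varphi|_Z$ has a strict local minimum at $z\in Z$ and that $n=\nabla\varphi(z)$ is a unit vector. Then the operator norm of $Q$ exceeds $\beta$. If $n$ is irrational, then also $H(n,Q)\ge1$.
\end{lemma}
\begin{proof}
Let $U$ be a closed ball around $z$ such that $z$ is the only minimiser of $\varphi$ on $Z\cap U$. Since $\rho(Rz)/R\to0$, there are sites outside $F$ within distance $o(R)$ of $Rz$. Let $\hat z$ minimise $\varphi(\cdot/R)$ on $(RU\cap\bbZ^d)\setminus F$. Any limit point $z'$ of $\hat z/R$ lies in $Z\cap U$ and satisfies $\varphi(z')\le\varphi(z)$. Hence $\hat z/R\to z$ and $\hat n=\nabla\varphi(\hat z/R)\to n$. By \eqref{eq:sequence}, eventually $\hat z+\cK\subset RU$.

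Put $q(w)=\ip{Qw}w/(2R)$. By minimality, $\hat z+w\in F$ for every $w\in\cK$ with $\ip{\hat n}w+q(w)<0$. As $\hat z\notin F$, there are fewer than $r$ such $w$. Pair $w$ with $-w$ and use the identity
\[\one_{\{a+q<0\}}+\one_{\{-a+q<0\}}=1-\one_{\{|a|\le q\}}+\one_{\{|a|<-q\}}.\]
This gives
\begin{equation}\label{eq:contact}
|\{w\in\cK:|\ip{\hat n}w|\le q(w)\}|-|\{w\in\cK:|\ip{\hat n}w|<-q(w)\}|>N-2r=h.
\end{equation}
If $\|Q\|\le\beta$ and $\|\hat n\|\ge1/2$, the first term is at most $h$ by Lemma~\ref{lem:slab}, a contradiction. If $n$ is irrational, divide \eqref{eq:contact} by $h$ and apply Lemma~\ref{lem:count} to $Q$ and to $-Q$.
\end{proof}

On $\{u>0\}$, the function $u=\inf_{z\in Z}\|\cdot-z\|$ is locally the sum of a concave function and a quadratic one. By Alexandrov's theorem, it has a second-order Taylor expansion at almost every point there. The resulting Hessian $D^2u$ is almost everywhere the approximate differential of $\nabla u$. In particular, it vanishes almost everywhere on each level set of $\nabla u$. See \cite[Chapter~6]{EG15} for these facts.

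\begin{lemma}[Curvature increases with depth]\label{lem:gain}
Almost everywhere on $\{u>0\}$, we have $\|\nabla u\|=1$ and
\[H(\nabla u,-D^2u)\ge1+u/\Gamma.\]
\end{lemma}
\begin{proof}
Let $u$ have a second-order expansion at $x$, with $t=u(x)>0$. Write a point of $Z$ nearest to $x$ as $z=x+tn$. Then $\nabla u(x)=-n$ is a unit vector. Let $W=-D^2u(x)$, let $\Pi$ be the orthogonal projection onto $n^\perp$, and fix $\mu\ge0$. For $z+\xi\in Z$, put $y=\xi-t\mu\Pi\xi$. Then
\[t-\ip n\xi-\tfrac12\ip{Wy}y+o(\|\xi\|^2)=u(x+y)\le\|z+\xi-x-y\|=t\|n+\mu\Pi\xi\|\le t+\tfrac12t\mu^2\|\Pi\xi\|^2.\]
Hence, for every $\eta>0$, the polynomial
\[\varphi(z+\xi)=\ip n\xi+\tfrac12\ip{Wy}y+\tfrac12t\mu^2\|\Pi\xi\|^2+\tfrac12\eta\|\xi\|^2\]
satisfies the assumptions of Lemma~\ref{lem:test}.

If $W=0$, the choice $\mu=0$ and $\eta=\beta$ contradicts that lemma. So $D^2u\ne0$ almost everywhere on $\{u>0\}$, and each level set of $\nabla u$ there is null. There are countably many rational unit vectors, so we may assume that $n$ is irrational.

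For $\xi\in n^\perp$, we have $y=(1-t\mu)\xi$. Applying Lemma~\ref{lem:test} and letting $\eta\to0$, we obtain
\[(1-t\mu)^2H(n,W)+t\mu^2\Gamma\ge1.\]
Take $\mu=1/\Gamma$. Since $t<\Gamma$, this gives $H(n,W)\ge(1-t/\Gamma)^{-1}\ge1+t/\Gamma$. Finally, $H(-n,W)=H(n,W)$.
\end{proof}

We next put Lemma~\ref{lem:gain} in divergence form. Consider the norm $\sigma(p)=\frac12\int_K|\ip\omega p|\,\mathrm d\omega$. For $p\ne0$,
\begin{equation}\label{eq:sigma}
\nabla\sigma(p)=\frac12\int_K\omega\sgn\ip\omega p\,\mathrm d\omega,\qquad D^2\sigma(p)=\frac1{\|p\|}\int_{K\cap p^\perp}\omega\omega^{\mathsf T}\,\mathrm d\omega.
\end{equation}
To get the second formula, write $\nabla\sigma(p)$ as the integral of $\omega$ over $K\cap\{\ip\omega p>0\}$. Integrate first in a coordinate $i$ with $p_i\ne0$, and differentiate the limit of that integral. Since $\partial K\cap p^\perp$ is null in $p^\perp$, dominated convergence justifies this step and shows that $D^2\sigma$ is continuous away from $0$. In particular, $H(n,Q)=\tr(D^2\sigma(n)Q)$.

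\begin{lemma}\label{lem:weak}
For every smooth $\zeta\ge0$ with compact support in $\{u>0\}$,
\[\int\ip{\nabla\sigma(\nabla u)}{\nabla\zeta}\ge\int\zeta\,(1+u/\Gamma).\]
\end{lemma}
\begin{proof}
Let $g$ be smooth, convex and non-decreasing, constant near $0$, and equal to the identity on $[\frac12\min_{\|n\|=1}\sigma(n),\infty)$. Then $\tilde\sigma=g\circ\sigma$ is convex and $C^2$ on $\bbR^d$, and it equals $\sigma$ near the unit sphere. For the standard mollifications $u_\eta$ of $u$,
\[\int\ip{\nabla\tilde\sigma(\nabla u_\eta)}{\nabla\zeta}=\int\zeta\,\tr\big(-D^2\tilde\sigma(\nabla u_\eta)D^2u_\eta\big).\]
On the support of $\zeta$, we have $\|\nabla u_\eta\|\le1$, and $D^2u_\eta$ is bounded above uniformly in small $\eta$. So the integrand on the right is bounded below. Moreover, $\nabla u_\eta\to\nabla u$ and $D^2u_\eta\to D^2u$ wherever $u$ has a second-order expansion. We conclude by dominated convergence on the left, and by Fatou's lemma and Lemma~\ref{lem:gain} on the right.
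\end{proof}

\subsection{Thresholds close to one half}

We return to the lattice by turning the vector field $-\nabla\sigma(\nabla u)$ into a flow along the edges.

\begin{lemma}\label{lem:flow}
For every $\delta>0$, there is $\eps>0$ such that the following holds when $h\le\eps s^d$. If $T\subset F$ is finite and $\rho\ge\delta R$ on $T$, then
\begin{equation}\label{eq:flow}
\partial(T)\ge h\sum_{x\in T}\left(1-\delta+\frac{\rho(x)}{\Gamma R}\right).
\end{equation}
\end{lemma}
\begin{proof}
Cut $T$ into pieces $T^{(i)}$ by a uniformly shifted grid of mesh $\lceil MR\rceil$. An edge is cut with probability at most $ds/(MR)$. So, if $M=M(\delta)$ is large, some shift satisfies
\[\sum_i\partial(T^{(i)})\le\partial(T)+\frac{dsN}{MR}|T|\le\partial(T)+\frac\delta2h|T|.\]
It therefore suffices to prove \eqref{eq:flow}, with $1-\delta/2$ in place of $1-\delta$, for sets of diameter at most $\sqrt dMR$.

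Suppose that this fails along a sequence satisfying \eqref{eq:sequence}. Translate $F$ and $T$ so that $0\in T$, and extract a limit $u$ as in Section~\ref{subsec:curvature}. Eventually, $T/R$ lies in the compact set $\Omega=\{u\ge\delta/2\}\cap B(0,\sqrt dM)$. Fix a smooth even probability density $\zeta$ supported in $B(0,\delta/4)$. For $w\in\cK$, define
\[\psi_w=-\zeta*\sgn\ip w{\nabla u}.\]
Then $|\psi_w|\le1$ and $\psi_{-w}=-\psi_w$, and the second derivatives of $\psi_w$ are bounded in terms of $\zeta$ alone. Send the amount $\psi_w((x+w/2)/R)$ from each site $x$ to $x+w$. This flow is antisymmetric and bounded by $1$, so
\begin{equation}\label{eq:outflow}
\partial(T)\ge\sum_{x\in T}\sum_{w\in\cK}\psi_w\left(\frac{x+w/2}R\right).
\end{equation}
Expand the inner sum around $x/R$. The terms of order zero cancel, and the remainders add up to $O(Ns^2/R^2)=o(h)$. Since $h=s^{d+1}/R$, the inner sum equals
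\[-h\dv\big(\zeta*V_s(\nabla u)\big)(x/R)+o(h),\qquad\text{where }V_s(p)=\frac1{2s^{d+1}}\sum_{w\in\cK}w\sgn\ip wp.\]
The functions $V_s$ are uniformly bounded and, by \eqref{eq:sigma}, they converge to $\nabla\sigma$ at each $p\ne0$. By dominated convergence, replacing $V_s$ with $\nabla\sigma$ costs $o(h)$, uniformly for $x/R\in\Omega$. Apply Lemma~\ref{lem:weak} to $\zeta(\cdot-x/R)$. It shows that the inner sum in \eqref{eq:outflow} is at least
\[h\left(1+\frac{(\zeta*u)(x/R)}\Gamma-o(1)\right)\ge h\left(1+\frac{\rho(x)}{\Gamma R}-\frac\delta4-o(1)\right),\]
uniformly in $x\in T$. This contradicts the choice of the sequence.
\end{proof}

Lemma~\ref{lem:flow} says nothing about sites close to the complement of $F$. The next lemma shows that a set with small boundary contains few of them.

\begin{lemma}\label{lem:layer}
There is $C_2>0$ such that, if $\partial(S)\le2h|S|$, then $|S\setminus S_k|\le C_2\frac{k+s}R|S|$ for every $k\ge1$.
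\end{lemma}
\begin{proof}
Choose an integer $a\ge cs$ with $3a\le\kappa s$ and $2am\le N/4$. By \eqref{eq:deg}, a site $x\in S$ with $\ell(x)\le2a$ has $f_S(x)\le3N/4$, so it has at least $N/4$ neighbours outside $S$. The number of such sites is at most $4\partial(S)/N\le Cs|S|/R$.

For the other sites, consider $g=\one_S\min(\ell,k)=\sum_{j=1}^k\one_{S_j}$. By \eqref{eq:peel:boundary} and $m\le Ch$,
\begin{equation}\label{eq:coarea}
\sum_{\text{edges }xy}|g(x)-g(y)|=\sum_{j=1}^k\partial(S_j)\le Ckh|S|.
\end{equation}
Let $x\in S$ with $2a<\ell(x)<k$. There is a site $x'$ with $\|x-x'\|_1=2a$ and $\ell(x')=\ell(x)-2a$. Each site $y$ with $\|y-x'\|_1\le a$ is a neighbour of $x$ and satisfies $g(y)\le\ell(y)\le g(x)-a$. So the edges on which $g$ takes its larger value at $x$ contribute at least $cs^{d+1}$ to \eqref{eq:coarea}. The number of such $x$ is thus at most $Ckh|S|/s^{d+1}=Ck|S|/R$.
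\end{proof}

\begin{lemma}[High thresholds]\label{lem:high}
There is $\eps_2>0$ such that $\partial(S)\ge(1+c)h|S|$ whenever $h\le\eps_2s^d$.
\end{lemma}
\begin{proof}
We may assume that $\partial(S)\le2h|S|$. Let $\delta>0$ be small, and let $\eps_2\le\delta$ be given by Lemma~\ref{lem:flow}, so that $s\le\delta R$. Set $T=S_k$ with $k=\lceil\sqrt d\delta R\rceil$. Then $\rho\ge\delta R$ on $T$, and Lemma~\ref{lem:layer} gives $|S\setminus T|\le C\delta|S|$.

For small $\delta$, the same lemma with $k=\lceil R/(4C_2)\rceil$ shows that at least $|S|/2$ sites of $T$ satisfy $\rho\ge R/(4\sqrt dC_2)$. Combining \eqref{eq:peel:boundary}, \eqref{eq:flow} and $m\le Ch$, we get
\[\partial(S)\ge\partial(T)-2m|S\setminus T|\ge h|S|\left(1-C\delta+\frac1{8\sqrt dC_2\Gamma}\right).\]
The constants $C$, $C_2$ and $\Gamma$ do not depend on $\delta$, so it suffices to take $\delta$ small enough.
\end{proof}

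It only remains to put the four ranges of thresholds together.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
If $h\le\eps_2s^d$, then \eqref{eq:handshake} and Lemma~\ref{lem:high} give
\[2E(S)\le(N-h-ch)|S|=(2r-ch)|S|\le2(1-c/\lambda)r|S|,\]
using $h=N/\lambda\ge2r/\lambda$. If $r\le\eps_1s^d$, use Lemma~\ref{lem:low} when $r\ge C_1s^{d-1}$, and Lemma~\ref{lem:verylow} otherwise. In the remaining case, use Lemma~\ref{lem:middle} with $\eps=\min(\eps_1,\eps_2)$. These three lemmas give $E(S)\le(1-c)r|S|$, which is enough because $\lambda\ge1$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:count}}\label{app}

Let $\tau=s^2/R=h/s^{d-1}$, so that $\tau\ge c$ and $\tau=o(s)$. On $\bbR^d\times\bbR$, consider the measure $\nu$ which puts mass $1/h$ at $(w/s,\ip{\hat n}w/\tau)$ for each $w\in\bbZ^d$. We claim that $\nu$ converges vaguely to Lebesgue measure on $n^\perp\times\bbR$.

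The claim implies the lemma. Indeed, the quantity of interest is the $\nu$-measure of the bounded set
\[\{(\omega,a):\omega\in K,\ |a|\le\ip{Q\omega}\omega/2\}.\]
Its boundary lies in $(\partial K\times\bbR)\cup\{2|a|=\ip{Q\omega}\omega\}$, which is null for the limit measure. The same holds with a strict inequality.

To prove the claim, assume without loss of generality that $n_d\ne0$. Write $w=(w',w_d)$, and similarly for other vectors. The vector $\alpha=\hat n'/\hat n_d$ converges to $n'/n_d$, which has an irrational coordinate. Fix an axis-parallel box $U\subset\bbR^{d-1}$ with non-empty interior. For every integer $k\ne0$, summing a geometric series in that coordinate gives
\[\sum_{w'\in sU\cap\bbZ^{d-1}}e^{2\pi ik\ip\alpha{w'}}=O(s^{d-2}).\]
Hence the empirical distribution of $\ip\alpha{w'}$ modulo $1$ converges to the uniform one. As the limit has no atoms, the convergence is uniform over arcs.

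Let $J$ be a bounded half-open interval and $b=\tau|J|/|\hat n_d|$. For a given $w'$, the number of integers $w_d$ with $\ip{\hat n}w\in\tau J$ is $\lfloor b\rfloor+1$ if $\ip\alpha{w'}$ lies in a certain arc of length $b-\lfloor b\rfloor$, and $\lfloor b\rfloor$ otherwise. The arc does not depend on $w'$. Since $\tau\ge c$, summing over $w'$ yields
\[\nu\big(\{(\omega,a):\omega'\in U,\ a\in J\}\big)\longrightarrow|U||J|/|n_d|.\]
Finally, on the support of $\nu$ we have $\omega_d=(a\tau/s-\ip{\hat n'}{\omega'})/\hat n_d$. This converges to $-\ip{n'}{\omega'}/n_d$, locally uniformly in $(\omega',a)$. The claim follows, because $\mathrm d\omega'/|n_d|$ is Lebesgue measure on $n^\perp$ in these coordinates.\qed

\end{document}
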